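\documentclass[12pt]{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}

\newcommand{\ket}[1]{\left|{#1}\right\rangle}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vr}{\bm{\rho}}
\newcommand{\vkap}{\bm{\kappa}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Hermite-Gauss and Schmidt decompositions with exact phase matching]{Hermite-Gauss and Schmidt decompositions of the down-converted two-photon state with exact phase matching}
\author{Claude}
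\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the transverse mode content of photon pairs from spontaneous parametric down-conversion, for general pump beams and without the Gaussian approximation of the phase matching function. The Hermite-Gauss expansion truncated at order $N$ misses a probability proportional to $1/N$, with an explicit constant that is independent of the pump. The Schmidt eigenvalues, which decay exponentially with mode order in the Gaussian model, obey the power law $\lambda_l\sim A^2/l^2$. We obtain $A$ in closed form from the pump amplitude on the two faces of the crystal. We also prove that no pump beam allows a description by $D$ modes per photon with error below a universal constant times $1/D$, and we show how apodizing the crystal changes the exponent.
\end{abstract}

\maketitle

\section{Introduction}
Spontaneous parametric down-conversion (SPDC) is the standard source of photons entangled in their transverse degrees of freedom \cite{walborn10}. Since many transverse modes take part, it is widely used to prepare high-dimensional states for tests of quantum mechanics and for quantum communication \cite{mair01,erhard20}. In these applications one needs to know which modes are populated, and how many must be kept to represent the state to a given accuracy.
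\par
Two discrete descriptions are in common use:
\begin{equation}
\ket{\psi}=\sum_{j,k,s,t}C_{jkst}\ket{jk;\sigma_1}\ket{st;\sigma_2}
=\sum_{l=1}^{\infty}\sqrt{\lambda_l}\ket{u_l}\ket{u'_l}.
\label{eq:exp}
\end{equation}
The first uses Hermite-Gauss (HG) modes of widths $\sigma_1,\sigma_2$, or equivalently Laguerre-Gauss (LG) modes. The second is the Schmidt decomposition, with $\lambda_1\geq\lambda_2\geq\dots$, whose first $D$ terms give the best possible approximation with $D$ modes per photon.
\par
Both become simple when the sinc-shaped phase matching function is replaced by a Gaussian. For a Gaussian pump the two expansions then coincide at a suitable width \cite{law04,straupe11,miatto12a}. Walborn and Pimentel \cite{walborn12} used this approximation to obtain $C_{jkst}$ for HG pumps of any order and $\sigma_1=\sigma_2$, and found coefficients that decay exponentially with the mode indices. An algebraic treatment of higher-order LG pumps is given in Ref. \cite{jinushi26}.
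\par
With the sinc function retained, individual coefficients are known in the HG basis for one particular width \cite{walborn05}, and in the LG basis for general modes and widths \cite{miatto11,bagh22,peng26}. The Schmidt number has been evaluated for wide pumps \cite{pires09,gatti12}, while the Schmidt spectrum has been studied numerically \cite{law04,miatto12b,pradhan26}. Miatto \emph{et al} \cite{miatto12b} pointed out that the Gaussian approximation misses modes in the slowly decaying wings of the sinc function. Donkersloot and Sondenheimer \cite{donk26} showed that these wings make second moments diverge. To our knowledge, the rate of convergence of the expansions \eqref{eq:exp} has not been determined for the exact phase matching function, even for a Gaussian pump.
\par
Here we determine both rates, with their constants, for a class of pumps that contains all HG and LG beams. Section \ref{sec:state} describes the state. Section \ref{sec:hg} gives the HG coefficients for unequal widths and the error of the truncated expansion. Section \ref{sec:schmidt} contains the main results: the asymptotic Schmidt spectrum, and a lower bound valid for every pump and every number of modes. Examples are discussed in section \ref{sec:cases}, and the proofs are in the appendix.

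\section{Two-photon state}
\label{sec:state}
We use the model of Ref. \cite{walborn12} before its Gaussian approximation: degenerate, monochromatic, paraxial fields at low gain, with no walk-off or apertures. Let $\vq_1,\vq_2$ be the transverse wave vectors of the photons, and put $\vQ=\vq_1+\vq_2$ and $\vp=(\vq_1-\vq_2)/2$, so that $d\vq_1d\vq_2=d\vQ\,d\vp$. The normalized two-photon amplitude is \cite{walborn10,monken98}
\begin{equation}
\Phi=\cV(\vQ)\phi(\vp),\qquad
\phi(\vp)=\cN\sinc\left(\frac{Lp^2}{K}\right),\qquad
\cN=\frac{1}{\pi}\sqrt{\frac{2L}{K}},
\label{eq:state}
\end{equation}
for a uniform crystal of length $L$ and a pump with wave number $K$ and normalized angular spectrum $\cV$. If the effective nonlinearity has a longitudinal profile $\chi(z)$, then
\begin{equation}
\phi(\vp)=\int dz\,\chi(z)\,e^{2izp^2/K},
\label{eq:chi}
\end{equation}
where $\chi$ is scaled so that $\|\phi\|=1$. The uniform crystal has $\chi=\cN/L$ on $|z|<L/2$. The pump field in the plane $z$ is
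\begin{equation}
E_z(\vr)=\frac{1}{2\pi}\int d\vQ\,\cV_z(\vQ)e^{i\vQ\cdot\vr},\qquad
\cV_z(\vQ)=e^{-izQ^2/2K}\cV(\vQ).
\end{equation}
\par
We take the one-dimensional HG modes to be real,
\begin{equation}
v_n(q;w)=\left(\frac{w}{2^nn!\sqrt{\pi}}\right)^{1/2}H_n(wq)\,e^{-w^2q^2/2},
\end{equation}
and write $\cV_{nm}=v_n(Q_x;w)v_m(Q_y;w)$. We say that a pump $\cV=\sum c_{nm}\cV_{nm}$ has \emph{regularity} $\gamma$ if
\begin{equation}
\sum_{n,m}(1+n+m)^{\gamma}|c_{nm}|^2<\infty,
\label{eq:reg}
\end{equation}
and call it \emph{regular} if this holds for some $\gamma>2$. Smooth, rapidly decreasing beams, such as finite superpositions of HG or LG modes, satisfy \eqref{eq:reg} for every $\gamma$.

\section{Hermite-Gaussian Mode Decomposition}
\label{sec:hg}
We first give the coefficients for the pump $\cV_{nm}$. Define
\begin{equation}
\Sigma=4w^2+\sigma_1^2+\sigma_2^2,\qquad
\Delta=w^2(\sigma_1^2+\sigma_2^2)+\sigma_1^2\sigma_2^2,\qquad
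\tan\vartheta=\frac{L\Sigma}{2K\Delta},
\end{equation}
and the vectors
\begin{align}
\bm{\alpha}&=\Sigma^{-1/2}\,(2w,\ \sigma_1,\ \sigma_2),\nonumber\\
\bm{\beta}&=(\Sigma\Delta)^{-1/2}\left(w(\sigma_2^2-\sigma_1^2),\ \sigma_1(2w^2+\sigma_2^2),\ -\sigma_2(2w^2+\sigma_1^2)\right).
\end{align}
The coefficients of the state \eqref{eq:state} are the finite sums
\begin{equation}
C^{(nm)}_{jkst}=\frac{4\sqrt{\pi}\,\cN w\sigma_1\sigma_2}{\Delta}\sum_{r,r'}G^{(n)}_{js}(r)\,G^{(m)}_{kt}(r')\,Y_{r+r'},
\label{eq:C}
\end{equation}
where $Y_0=\vartheta/\tan\vartheta$, $Y_r=\cos^r\vartheta\,\sin(r\vartheta)/(r\tan\vartheta)$ for $r\geq1$, and
\begin{equation}
G^{(n)}_{ab}(r)=\frac{\sqrt{n!\,a!\,b!}}{r!\,(h-r)!}\,[x_0^nx_1^ax_2^b]\,
(\bm{\beta}\cdot\vx)^{2r}\left((\bm{\alpha}\cdot\vx)^2-\frac{|\vx|^2}{2}\right)^{h-r}.
\label{eq:G}
\end{equation}
Here $h=(n+a+b)/2$, $0\leq r\leq h$, and the square bracket extracts a coefficient of the polynomial in $\vx=(x_0,x_1,x_2)$. When $n+a+b$ is odd, $G=0$, which is the parity rule of Ref. \cite{walborn05}. The Gaussian model $\phi\propto e^{-\delta^2|\vq_1-\vq_2|^2/2}$ of Ref. \cite{walborn12}, now with unequal widths, is obtained by setting $\cN=2\delta/\sqrt{\pi}$ and $Y_r=(1+\delta^2\Sigma/\Delta)^{-r-1}$.
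\par
Equation \eqref{eq:C} is a Cartesian counterpart of the LG formulas in Refs. \cite{miatto11,bagh22,peng26}, and is derived from a generating function as in Ref. \cite{peng26}. Such formulas do not show how much of the state a finite set of modes contains. Let
\begin{equation}
\epsilon_N=1-\sum_{j+k\leq N}\ \sum_{s+t\leq N}|C_{jkst}|^2
\end{equation}
be the probability that at least one photon has mode order above $N$.

\begin{theorem}
\label{th:hg}
For the state \eqref{eq:state} with any regular pump,
\begin{equation}
\lim_{N\to\infty}N\epsilon_N=\frac{1}{2\pi}\max_{i=1,2}\left(\frac{K\sigma_i^2}{L}+\frac{L}{K\sigma_i^2}\right).
\label{eq:hgrate}
\end{equation}
If the widths are optimized separately for each $N$, then $N\inf_{\sigma_1,\sigma_2}\epsilon_N\to1/\pi$.
\end{theorem}

The limit does not involve the pump. The asymptotically best width is $\sigma=\sqrt{L/K}$, for which the Rayleigh range of the down-converted modes is $L/2$. In the Gaussian model, by contrast, the preferred width $\sqrt{2w\delta}$ grows with the pump width \cite{straupe11,walborn12}. The theorem also applies to LG modes, since those of order at most $N$ span the same space.

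\section{Schmidt Decomposition}
\label{sec:schmidt}
We now allow arbitrary modes. The smallest infidelity between $\ket{\psi}$ and a state with $D$ modes per photon is
\begin{equation}
\epsilon^{\mathrm{opt}}_D=\sum_{l>D}\lambda_l .
\end{equation}

\begin{theorem}
\label{th:weyl}
(a) For the state \eqref{eq:state} with any regular pump,
\begin{equation}
\lim_{l\to\infty}l^2\lambda_l=A^2,\qquad
A=\frac{1}{2\pi}\sqrt{\frac{K}{2L}}\int d\vr\,\Big(|E_{-L/2}(\vr)|+|E_{L/2}(\vr)|\Big).
\label{eq:A}
\end{equation}
Hence $\epsilon^{\mathrm{opt}}_D\sim A^2/D$. Moreover, $A^2\geq e/2\pi$.
\par
(b) More generally, let $\chi$ in Eq. \eqref{eq:chi} have bounded support, and be smooth up to the endpoints on each of the intervals into which finitely many points $z_\nu$ divide the line. Let $\mu\geq1$ be an integer such that the derivatives of $\chi$ of order below $\mu-1$ are continuous, and let $J_\nu$ be the jump of $\chi^{(\mu-1)}$ at $z_\nu$. If the pump has regularity $\gamma>4\mu-2$, then
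\begin{equation}
\lim_{l\to\infty}l^{2\mu}\lambda_l=A_\mu^{2\mu},\qquad
A_\mu=\frac{K}{8\pi}\sum_\nu\int d\vr\,\big|2\pi J_\nu E_{z_\nu}(\vr)\big|^{1/\mu}.
\label{eq:Amu}
\end{equation}
\end{theorem}

Theorem \ref{th:weyl} concerns a fixed pump. One might hope to do better with a pump designed for each $D$, or with one that is not regular. The next result excludes any improvement in the order of the error.

\begin{theorem}
\label{th:uniform}
There is an absolute constant $c>0$ such that the state \eqref{eq:state} satisfies
\begin{equation}
\epsilon^{\mathrm{opt}}_D\geq \frac{c}{D}
\label{eq:uniform}
\end{equation}
for every normalized pump, all $L$ and $K$, and every $D\geq1$.
\end{theorem}

By Theorem \ref{th:weyl}, the order $1/D$ is attained. It also follows that $\sum_l\sqrt{\lambda_l}=\infty$ for every pump, since otherwise monotonicity would give $l\sqrt{\lambda_l}\to0$ and $D\epsilon_D^{\mathrm{opt}}\to0$. Thus the logarithmic negativity $2\log\sum_l\sqrt{\lambda_l}$ \cite{vidal02} of the state \eqref{eq:state} is always infinite. In the Gaussian model it is finite for HG pumps, and can even vanish. For regular pumps, Eq. \eqref{eq:A} shows that the R\'enyi entanglement entropy is finite exactly when its order exceeds $1/2$.
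\par
These statements concern the paraxial state before any filtering. An aperture removes large wave vectors and so cuts off the power law.

\section{Interesting Cases}
\label{sec:cases}
\subsection{HG pump beams}
The modulus of an HG beam keeps its shape on propagation. On either face its width is $w\sqrt{1+\xi^2}$, where $\xi=L/2Kw^2$. For the pump $\cV_{nm}$, Eq. \eqref{eq:A} therefore gives
\begin{equation}
\lambda_l\sim\frac{I_n^2I_m^2}{4\pi^2}\left(\xi+\frac{1}{\xi}\right)\frac{1}{l^2},\qquad
I_n=\int dq\,|v_n(q;1)|.
\label{eq:HGpump}
\end{equation}
Since $I_0^2=2\sqrt{\pi}$ and $I_1^2=8/\sqrt{\pi}$, the first factor equals $1/\pi$, $4/\pi^2$ and $16/\pi^3$ for $HG_{00}$, $HG_{10}$ and $HG_{11}$, respectively. For every $n$ and $m$ the tail is smallest at $\xi=1$. There a Gaussian pump has $A^2=2/\pi\approx0.64$, while no regular pump goes below $e/2\pi\approx0.43$.
\par
There are $D=(N+1)(N+2)/2$ HG modes of order at most $N$. At the best width, the truncated HG expansion thus has error asymptotic to $1/(\pi\sqrt{2D})$, against $A^2/D$ for the Schmidt modes. An accuracy $\epsilon$ requires of order $\epsilon^{-2}$ HG modes but only of order $\epsilon^{-1}$ Schmidt modes. This holds even for a Gaussian pump, for which the Gaussian model makes the two bases identical.

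\subsection{The crystal faces as two sources}
The proof of Theorem \ref{th:weyl} explains this difference. At large angles the process is far from phase matching, and only the boundary terms of the integral \eqref{eq:chi} survive, as in mismatched harmonic generation \cite{bloembergen62}. Each face then acts as a thin source of pairs.
\par
Divide a face into small squares, and consider plane waves confined to one square. A photon in such a mode, with large wave vector $\vkap$, is paired with a photon from the same square with wave vector $-\vkap$. The amplitude is proportional to $E_{\pm L/2}/\kappa^2$, and counting the amplitudes above a threshold gives Eq. \eqref{eq:A}. These modes remain inside the pump spot as $\kappa$ grows. The HG modes of order up to $N$ expand in position and in angle together, and most of the phase space they cover is nearly empty.

\subsection{Wide pump beams}
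Most experiments use $\xi\ll1$. Let $E_0(\vr)=w^{-1}\mathcal{E}(\vr/w)$, with $\mathcal{E}$ an HG profile of unit width. A dilation of both photons turns $\Phi$ into $w^{-1}$ times the amplitude of Lemma \ref{lem:count} in the appendix, with a single term, $g=\phi$ and $R=w$. Hence, for each $\tau>0$,
\begin{equation}
\lim_{w\to\infty}\frac{\#\{l:\sqrt{\lambda_l}>\tau/w\}}{w^2}
=\frac{K}{4\pi L}\int d\vr\ \mathsf{m}\left(\frac{\tau}{2\pi\cN|\mathcal{E}(\vr)|}\right),
\label{eq:wide}
\end{equation}
where the continuous function $\mathsf{m}(t)$ is the length of the set $\{u>0:|\sinc u|>t\}$. This is a Szeg\H{o}-type limit \cite{kms53}, which extends the \'etendue picture of the Schmidt number \cite{pires09,miatto12b} to the distribution of the eigenvalues.
\par
We have $t\,\mathsf{m}(t)\leq1$, and $t\,\mathsf{m}(t)$ tends to $2/\pi$, the mean of $|\sin u|$, as $t\to0$. The right side of Eq. \eqref{eq:wide} is therefore asymptotic to $(2/\pi\tau)\lim_{w\to\infty}(A/w)$ for small $\tau$. So the inverse-square law is also present in the tail of the wide-pump limit, with $A$ replaced by $2A/\pi$. The constants differ because the two faces still overlap and interfere in this limit, whereas they are resolved when $l\to\infty$ at fixed $w$.

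\subsection{Mismatched and apodized crystals}
A collinear mismatch gives $\phi\propto\sinc(Lp^2/K+\varphi)$. This multiplies $\chi$ by $e^{2i\varphi z/L}$ and changes its normalization. By Eq. \eqref{eq:Amu} the exponent is unchanged, and $A^2$ is multiplied by $\pi/(2\int_\varphi^\infty\sinc^2u\,du)$. Shaping the nonlinearity \cite{branczyk11} does change the exponent. The profile $\chi\propto\cos(\pi z/L)$ on $|z|<L/2$ has $\mu=2$, so an HG pump gives $\lambda_l\propto l^{-4}$ asymptotically. The profile $\cos^2(\pi z/L)$ gives $l^{-6}$.

\section{Conclusion}
We have determined how the HG and Schmidt decompositions of the SPDC state converge when the phase matching function is treated exactly. The exponential decay of the Gaussian model is replaced by power laws. With $D$ modes per photon, the error is of order $D^{-1/2}$ for HG modes truncated by order and of order $D^{-1}$ for Schmidt modes, and both constants are explicit. Shaping the pump can change the constant in the second law but cannot improve its exponent, which is fixed by the discontinuities of the nonlinearity. We have not estimated the remainders in Theorems \ref{th:hg} and \ref{th:weyl}, nor found the best constant in Theorem \ref{th:uniform}. The infimum of $A^2$, which lies between $e/2\pi$ and $2/\pi$, also remains open. The results should help in choosing bases and cutoffs for the description of high-dimensional spatial entanglement.

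\section*{Appendix}
\subsection*{A. Expansion coefficients}
For $\mathrm{Re}\,\zeta\geq0$ consider the one-dimensional overlap
\begin{equation}
O^{(n)}_{ab}(\zeta)=\iint dq_1dq_2\,v_n(q_1+q_2;w)\,e^{-\zeta(q_1-q_2)^2/2}\,v_a(q_1;\sigma_1)v_b(q_2;\sigma_2).
\end{equation}
Insert $\sum_n x^nv_n(q;w)/\sqrt{n!}=\pi^{-1/4}\sqrt{w}\exp(-w^2q^2/2+\sqrt2\,wqx-x^2/2)$ for each mode. This gives a Gaussian integral with linear coefficient $\sqrt2(wx_0+\sigma_1x_1,\,wx_0+\sigma_2x_2)$ and matrix
\begin{equation}
\mathsf{M}=\begin{pmatrix}w^2+\sigma_1^2+\zeta&w^2-\zeta\\ w^2-\zeta&w^2+\sigma_2^2+\zeta\end{pmatrix}.
\end{equation}
Put $y=(1+\zeta\Sigma/\Delta)^{-1}$, $\mathbf{e}=(1,1)^T$ and $\mathbf{f}=(2w^2+\sigma_2^2,\,-2w^2-\sigma_1^2)^T$. Then $\det\mathsf{M}=\Delta/y$ and $\mathsf{M}^{-1}=\mathbf{e}\mathbf{e}^T/\Sigma+y\,\mathbf{f}\mathbf{f}^T/\Sigma\Delta$, so that
\begin{equation}
\sum_{n,a,b}O^{(n)}_{ab}\frac{x_0^nx_1^ax_2^b}{\sqrt{n!a!b!}}
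=2\pi^{1/4}\sqrt{\frac{w\sigma_1\sigma_2\,y}{\Delta}}\;e^{(\bm{\alpha}\cdot\vx)^2+y(\bm{\beta}\cdot\vx)^2-|\vx|^2/2}.
\end{equation}
Thus $O^{(n)}_{ab}$ equals the prefactor times $\sum_rG^{(n)}_{ab}(r)y^r$. By Eq. \eqref{eq:chi}, $C^{(nm)}_{jkst}=\int dz\,\chi\,O^{(n)}_{js}O^{(m)}_{kt}$ with $\zeta=-iz/K$. The only integral left is $\frac12\int_{-1}^1(1-iu\tan\vartheta)^{-r-1}du=Y_r$, which proves Eq. \eqref{eq:C}. The Gaussian model corresponds to $\zeta=\delta^2$.

\subsection*{B. Notation and standard facts}
We regard a two-photon amplitude $\Psi$, not necessarily normalized, as an integral operator. Its singular values $s_l$ are its Schmidt coefficients, and its $L^2$ norm $\|\Psi\|$ is its Hilbert-Schmidt (HS) norm. Let $\cM(\tau,\Psi)$ be the number of $s_l$ greater than $\tau$, and let $Z_r(\Psi)=\sum_ls_l^r$, so that $Z_2=\|\Psi\|^2$. We use
\begin{align}
\cM(\tau+\tau',\Psi+\Psi')&\leq\cM(\tau,\Psi)+\tau'^{-r}Z_r(\Psi'),&&r>0,\label{eq:fan}\\
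Z_r(\Psi+\Psi')&\leq Z_r(\Psi)+Z_r(\Psi'),&&0<r\leq1.\label{eq:rot}
\end{align}
The first follows from Ky Fan's inequality $s_{l+l'-1}(\Psi+\Psi')\leq s_l(\Psi)+s_{l'}(\Psi')$ \cite{simon05}. The second is the McCarthy-Rotfel'd inequality \cite{mccarthy67}. The distance from $\Psi$ to the amplitudes of rank at most $D$ is $d_D(\Psi)=(\sum_{l>D}s_l^2)^{1/2}$.
\par
Let $U_z$ be the one-photon unitary $e^{izq^2/K}$. Since $2p^2=q_1^2+q_2^2-Q^2/2$,
\begin{equation}
e^{2izp^2/K}\,\cV(\vQ)f(\vp)=(U_z\otimes U_z)\big[\cV_z(\vQ)f(\vp)\big].
\label{eq:local}
\end{equation}
In the position representation the bracket is $E_z(\frac{\vr_1+\vr_2}{2})\check f(\vr_1-\vr_2)$, where $\check f(\vy)=(2\pi)^{-1}\int d\vp\,f(\vp)e^{i\vp\cdot\vy}$. A translation of $\vp$ at fixed $\vQ$ is also a local unitary, since it shifts $\vq_1$ and $\vq_2$ oppositely.
\par
We fix a smooth function $0\leq\theta\leq1$, equal to $1$ for $p\leq1$ and to $0$ for $p\geq2$, and write $\theta_X(\vp)=\theta(\vp/X)$. Indicator functions are written $\mathbf{1}$, and $C$ denotes constants independent of the scale parameters $R$, $X$ and $\eta$.

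\subsection*{C. Proof of Theorem \ref{th:hg}}
Measure transverse lengths in units of $\sqrt{L/K}$, so that $\phi=\cN\sinc p^2$ with $\cN=\sqrt2/\pi$. The mode order of photon $i$ is the operator $\hat N_i=(\sigma_i^2q_i^2+\sigma_i^{-2}\rho_i^2)/2-1$. Put $\omega_i=(\sigma_i^2+\sigma_i^{-2})/2\geq1$ and $\hat B_i=\hat N_i/\omega_i$. Then $\hat B_i\geq0$ is a convex combination of $q_i^2$ and $\rho_i^2$, minus a constant in $(0,1]$. The estimates below are therefore uniform in the widths, which may depend on $R$.
\par
Define the isometries $T_\pm g=R^{-1}\cV(\vQ)e^{\pm ip^2}g(\vp/R)$. We have $\vq_{1,2}=\vQ/2\pm\vp$ and $\vr_{1,2}=i\nabla_\vQ\pm\frac{i}{2}\nabla_\vp$. For $g\in C_c^\infty$, the only terms of order $R^2$ in $q_i^2T_\pm g$ and $\rho_i^2T_\pm g$ come from $p^2$ and from two derivatives of $e^{\pm ip^2}$, respectively. The other terms have norm $O(R)$ because the pump is regular. Thus, in norm as $R\to\infty$,
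\begin{equation}
R^{-2}\hat B_iT_\pm g=T_\pm(p^2g)+o(1).
\label{eq:inter}
\end{equation}
Fix $b_i>0$, and let $P_i$ project onto $\hat B_i\leq b_iR^2$. We claim that for all $g\in L^2$,
\begin{equation}
P_iT_\pm g=T_\pm(\mathbf{1}_{p^2\leq b_i}\,g)+o(1).
\label{eq:proj}
\end{equation}
Suppose first that $g\in C_c^\infty$ is supported in $p^2<b_i$. Apply $\|(1-P_i)\Psi\|\leq\|(1-P_i)\hat B_i\Psi\|/b_iR^2$ together with Eq. \eqref{eq:inter}, $j$ times. This gives $\limsup\|(1-P_i)T_\pm g\|\leq\|(p^2/b_i)^jg\|$, which tends to zero with $j$. If $g$ is supported in $p^2>b_i$, the inequality $\|P_i\hat B_i\Psi\|/b_iR^2\leq\|P_i\Psi\|$ gives in the same way $\limsup\|P_iT_\pm g\|\leq\|(b_i/p^2)^jg\|\to0$. Sums of such functions are dense in $L^2$, which proves the claim.
\par
Let $b=\min(b_1,b_2)$ and $0<\eta<\sqrt{b}/2$. The outer part of the state is exactly
\begin{equation}
R(1-\theta_{\eta R})\Phi=T_+g-T_-g,\qquad g=\cN\,\frac{1-\theta_\eta}{2ip^2}.
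\end{equation}
By Eq. \eqref{eq:proj}, $1-P_1P_2$ maps it to $R\,\mathbf{1}_{p^2>bR^2}\Phi+o(1)$.
\par
For the inner part, any product of at most two components of $\vp$ and $\nabla_\vp$ maps $\theta_X\phi$ to a function bounded uniformly in $X\geq1$ and supported in $p\leq2X$. Hence $\|\hat B_i\theta_{\eta R}\Phi\|\leq C\eta R$ for large $R$, and
\begin{equation}
R\,\|(1-P_1P_2)\theta_{\eta R}\Phi\|\leq\sum_i\frac{\|\hat B_i\theta_{\eta R}\Phi\|}{b_iR}\leq \frac{C\eta}{b}.
\end{equation}
Finally, $\|\mathbf{1}_{p^2>bR^2}\Phi\|^2=\frac2\pi\int_{bR^2}^\infty\sinc^2u\,du\sim1/(\pi bR^2)$. Letting $R\to\infty$ and then $\eta\to0$, we obtain
\begin{equation}
R^2\|(1-P_1P_2)\Phi\|^2\to\frac{1}{\pi b}.
\end{equation}
The choice $R^2=N$, $b_i=1/\omega_i$ gives Eq. \eqref{eq:hgrate}. For widths that depend on $N$, take $b_1=b_2=1$. Since $\hat N_i\leq N$ implies $\hat B_i\leq N$, we get $\liminf N\epsilon_N\geq1/\pi$. This value is attained at $\sigma_1=\sigma_2=1$.

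\subsection*{D. Proof of Theorem \ref{th:weyl}}
The result is a Weyl law, of the kind established by Birman and Solomyak for pseudodifferential operators of negative order \cite{birman77} and applied by Sobolev to atomic density matrices \cite{sobolev22}. The rapid oscillation of $\phi$ prevents a direct application here. We instead split $\Phi$ into one term for each $z_\nu$ and show that their counting functions add, an idea similar to the localization principle for Hankel operators \cite{pushnitski16}.

\begin{lemma}
\label{lem:count}
Let $z_\nu$ be finitely many distinct points, let $\mathcal{E}_\nu,g_\nu\in L^2(\mathbb{R}^2)$, and put
\begin{align}
\Psi_R&=\sum_\nu(U_{z_\nu}\otimes U_{z_\nu})\psi_\nu,\qquad
\psi_\nu=\mathcal{E}_\nu\Big(\frac{\vr_1+\vr_2}{2}\Big)R^2\check g_\nu\big(R(\vr_1-\vr_2)\big),\nonumber\\
F(\tau)&=(2\pi)^{-2}\sum_\nu\mathrm{vol}\,\{(\vr,\vp):2\pi|\mathcal{E}_\nu(\vr)g_\nu(\vp)|>\tau\}.
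\end{align}
For $0<\varepsilon<\tau$, all limit points of $R^{-2}\cM(\tau,\Psi_R)$ as $R\to\infty$ lie between $F(\tau+\varepsilon)$ and $F(\tau-\varepsilon)$.
\end{lemma}

\noindent\emph{Proof.} Suppose the data are replaced by $\mathcal{E}'_\nu,g'_\nu$, and let $d=\sum_\nu\|\mathcal{E}_\nu\otimes g_\nu-\mathcal{E}'_\nu\otimes g'_\nu\|$. Then $\|\Psi_R-\Psi'_R\|\leq Rd$. Equation \eqref{eq:fan} with $r=2$ and Chebyshev's inequality give
\begin{equation}
\cM(\tau+\varepsilon,\Psi_R)\leq\cM(\tau,\Psi_R')+\frac{R^2d^2}{\varepsilon^2},\qquad
F(\tau+\varepsilon)\leq F'(\tau)+\frac{d^2}{\varepsilon^2},
\end{equation}
and the same with primed and unprimed data exchanged. It is therefore enough to treat a dense set of data. We take $g_\nu\in C_c^\infty$, and $\mathcal{E}_\nu$ constant on each of finitely many squares $S$ of a grid of side $\ell$ and zero outside their union $\Omega$.
\par
The functions $e_{S,\vkap}=\ell^{-1}\mathbf{1}_S\,e^{i\vkap\cdot\vr}$, with $\vkap\in(2\pi/\ell)\mathbb{Z}^2$, are orthonormal. Let $\Lambda(\vy)$ be the area of $S\cap(S+\vy)$ divided by $\ell^2$. Since $S$ is convex,
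\begin{equation}
\langle e_{S,\vkap}\otimes e_{S,-\vkap},\psi_\nu\rangle
=\mathcal{E}_\nu(S)\int d\vy\,\Lambda(\vy/R)\,\check g_\nu(\vy)e^{-i\vkap\cdot\vy/R}
=c_{\nu S\vkap}+o(1)
\end{equation}
uniformly in $\vkap$, where $c_{\nu S\vkap}=2\pi\mathcal{E}_\nu(S)g_\nu(\vkap/R)$. These numbers are bounded, and $O(R^2)$ of them are nonzero. A Riemann sum gives $\sum_{S,\vkap}|c_{\nu S\vkap}|^2=R^2\|\mathcal{E}_\nu\|^2\|g_\nu\|^2+o(R^2)=\|\psi_\nu\|^2+o(R^2)$. Expanding the squared norm, we find
\begin{equation}
\Big\|\psi_\nu-\sum_{S,\vkap}c_{\nu S\vkap}\,e_{S,\vkap}\otimes e_{S,-\vkap}\Big\|=o(R).
\end{equation}
\par
Thus $\Psi_R$ is within $o(R)$ of $W_+\mathsf{c}\,W_-^T$. Here $\mathsf{c}$ is the diagonal matrix of the nonzero $c_{\nu S\vkap}$, and $W_\pm$ has the columns $U_{z_\nu}e_{S,\pm\vkap}$. Write $W_\pm^\dagger W_\pm=1+\Gamma_\pm$. The blocks of $\Gamma_\pm$ with $\nu=\nu'$ vanish. The others consist of matrix elements of $\mathbf{1}_\Omega U_{z_{\nu'}-z_\nu}\mathbf{1}_\Omega$ between orthonormal vectors. The position kernel of $U_z$ has modulus $K/4\pi|z|$, so
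\begin{equation}
\|\Gamma_\pm\|_{\mathrm{HS}}^2\leq\sum_{\nu\neq\nu'}\left(\frac{K\,\mathrm{area}(\Omega)}{4\pi|z_\nu-z_{\nu'}|}\right)^2,
\end{equation}
independently of $R$. Take the polar decomposition $W_\pm=\tilde W_\pm(1+\Gamma_\pm)^{1/2}$, with $\tilde W_\pm$ an isometry. Since $|\sqrt{1+x}-1|\leq|x|$ for $x\geq-1$, we have $\|W_\pm-\tilde W_\pm\|_{\mathrm{HS}}=O(1)$.
\par
Hence $\Psi_R$ is within $o(R)$ of $\tilde W_+\mathsf{c}\,\tilde W_-^T$, whose nonzero singular values are exactly the $|c_{\nu S\vkap}|$. Each index $(S,\vkap)$ corresponds to a cell of volume $(2\pi)^2/R^2$ in the variables $(\vr,\vkap/R)$, and $g_\nu$ is uniformly continuous. Counting cells and applying Eq. \eqref{eq:fan} with $r=2$ proves the lemma.
\par\medskip
We next decompose $\phi$. By a smooth partition of unity, $\chi=\sum_\nu\chi_\nu$, where $\chi_\nu$ has compact support and is smooth except at $z_\nu$. With $u=2p^2/K$,
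\begin{equation}
\phi=\sum_\nu e^{iz_\nu u}a_\nu(u),\qquad a_\nu(u)=\int dt\,\chi_\nu(z_\nu+t)e^{itu}.
\end{equation}
Repeated integration by parts gives, for each $j\geq0$,
\begin{equation}
a_\nu(u)=J_\nu(i/u)^\mu+O(u^{-\mu-1}),\qquad
|a_\nu^{(j)}(u)|\leq C_j(1+u)^{-\mu-j}.
\label{eq:symbol}
\end{equation}
Since $\gamma>4\mu-2$, we can fix $r$ with $4/(2+\gamma)<r<1/\mu$.

\begin{lemma}
\label{lem:low}
For $X\geq1$ we have $Z_r(\theta_X\Phi)\leq CX^{2-2\mu r}$.
\end{lemma}

\noindent\emph{Proof.} Fix a unit of length, and choose $\varpi\in C_c^\infty$ with $\sum_{\vj\in\mathbb{Z}^2}\varpi(\vp-\vj)=1$. Then $\theta_X\Phi$ is the sum, over $\nu$ and $|\vj|\leq CX$, of the pieces $e^{iz_\nu u}\,\cV\,a_\nu\,\theta_X\,\varpi(\vp-\vj)$. By Eq. \eqref{eq:local} and a translation of $\vp$, each piece has the same singular values as $(1+|\vj|^2)^{-\mu}\,\Xi$, where $\Xi=\cV_{z_\nu}(\vQ)f(\vp)$. By Eq. \eqref{eq:symbol}, $f$ has fixed compact support, and each of its derivatives is bounded uniformly in $\vj$ and $X$.
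\par
Let $\hat N_1$ and $\hat N_p$ be the mode order operators of photon 1 and of the pump, at fixed widths. Then, uniformly in $\vj$ and $X$,
\begin{equation}
\|(1+\hat N_1)^{\gamma/2}\,\Xi\|\leq C\,\|(1+\hat N_p)^{\gamma/2}\cV\|.
\end{equation}
For even integers $\gamma$ this follows by expanding the left side. Only polynomials of degree at most $\gamma$ in $\vQ$ and $\nabla_\vQ$ act on $\cV$, and these are polynomials of the same degree in the ladder operators. Other $\gamma$ follow by interpolation of the linear map $\cV\mapsto\Xi$.
\par
Projecting photon 1 onto its $O(N^2)$ modes of order at most $N$ now gives $d_D(\Xi)^2\leq CD^{-\gamma/2}$. Since $Ds_{2D}^2\leq d_D^2$, we get $s_l(\Xi)\leq Cl^{-(2+\gamma)/4}$, and so $Z_r(\Xi)\leq C$. Equation \eqref{eq:rot} then yields $Z_r(\theta_X\Phi)\leq C\sum_{|\vj|\leq CX}(1+|\vj|^2)^{-\mu r}\leq CX^{2-2\mu r}$, which proves the lemma.
\par\medskip
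To prove part (b), fix $\eta>0$, and let $\Psi_R$ and $F_\eta$ be as in Lemma \ref{lem:count} with
\begin{equation}
\mathcal{E}_\nu=E_{z_\nu},\qquad g_\nu=J_\nu\left(\frac{iK}{2p^2}\right)^{\mu}(1-\theta_\eta).
\end{equation}
Equations \eqref{eq:local} and \eqref{eq:symbol} give
\begin{equation}
R^{2\mu}\Phi=\Psi_R+R^{2\mu}\theta_{\eta R}\Phi+\Upsilon_R,
\end{equation}
where $\|\Upsilon_R\|=O(1/R)$ at fixed $\eta$. By Lemma \ref{lem:low}, the second term has $Z_r\leq C\eta^{2-2\mu r}R^2$. Equation \eqref{eq:fan} and Lemma \ref{lem:count} now show that, for $0<\varepsilon<1/3$, all limit points of $R^{-2}\cM(R^{-2\mu},\Phi)$ lie between
\begin{equation}
F_\eta(1+3\varepsilon)-C\varepsilon^{-r}\eta^{2-2\mu r}\quad\text{and}\quad
F_\eta(1-3\varepsilon)+C\varepsilon^{-r}\eta^{2-2\mu r}.
\end{equation}
As $\eta\to0$, the set of $\vp$ that enters $F_\eta(\tau)$ fills the disc $p^2<\frac K2|2\pi J_\nu E_{z_\nu}(\vr)/\tau|^{1/\mu}$. Hence $F_\eta(\tau)\to A_\mu\tau^{-1/\mu}$. The constant $A_\mu$ is finite by H\"older's inequality, because $(1+\rho)^\gamma E_z\in L^2$ and $\gamma>2\mu-1$. Letting $\eta\to0$ and then $\varepsilon\to0$, we find $\tau^{1/\mu}\cM(\tau,\Phi)\to A_\mu$ as $\tau\to0$. This is equivalent to $l^\mu s_l\to A_\mu^\mu$, which is Eq. \eqref{eq:Amu}.
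\par
Equation \eqref{eq:A} is the case $\mu=1$, $|J_\nu|=\cN/L$. It remains to bound $A$. Let $\mathcal{H}_\pm$ be the differential entropies of the densities $|E_{\pm L/2}|^2$. They are finite, since these densities are bounded and have finite variance. By the Fresnel formula, $|E_{L/2}|^2$ is the squared modulus of the Fourier transform of $e^{iK\rho^2/2L}E_{-L/2}$, dilated by $L/K$ and normalized. The entropic uncertainty relation \cite{bbm75} states that the entropies of a normalized Fourier pair in two dimensions sum to at least $2\ln(\pi e)$. Therefore $\mathcal{H}_++\mathcal{H}_-\geq2\ln(\pi eL/K)$. Jensen's inequality gives $\int|E_{\pm L/2}|\geq e^{\mathcal{H}_\pm/2}$, and so
\begin{equation}
A^2\geq\frac{K}{2\pi^2L}\int|E_{-L/2}|\int|E_{L/2}|\geq\frac{K}{2\pi^2L}\cdot\frac{\pi eL}{K}=\frac{e}{2\pi}.
\end{equation}

\subsection*{E. Proof of Theorem \ref{th:uniform}}
We again use the unit $\sqrt{L/K}$. All constants in this part are absolute. The proof first isolates one face by an operation that at most triples the rank. It then uses the fact that the pump cannot be tightly focused on both faces.
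\par
Put $f=e^{ip^2}\phi=\cN(e^{2ip^2}-1)/2ip^2$. By Eq. \eqref{eq:local}, $\Phi$ is equivalent to $\cV_{-L/2}f$ under local unitaries. For $R\geq1$ and a unit vector $\mathbf{e}_x$, define
\begin{align}
f_R(\vp)&=f(\vp+\mathbf{e}_x/R)+f(\vp-\mathbf{e}_x/R)-2f(\vp),\nonumber\\
g_R(\vk)&=R^2e^{-2iR^2k^2}f_R(R\vk).
\end{align}
The second derivatives of $f$ are bounded and $|f|\leq\cN/p^2$, so $|g_R|\leq C/(1+k^2)$. For $\vk\neq0$, $g_R(\vk)$ tends to $g(\vk)=i\cN(1-\cos4k_x)/k^2$. Hence $g_R\to g\neq0$ in $L^2$.
\par
Translations of $\vp$ preserve rank and norm. Applying the second difference to the best rank-$D$ approximation of $\cV_{-L/2}f$ therefore gives $d_{3D}(\cV_{-L/2}f_R)\leq4d_D(\Phi)$. Using Eq. \eqref{eq:local} once more, with $z=L$, we obtain
\begin{equation}
d_{3D}(\psi)\leq4R\,d_D(\Phi),\qquad
\psi=E_{L/2}\Big(\frac{\vr_1+\vr_2}{2}\Big)R\,\check g_R\big(R(\vr_1-\vr_2)\big).
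\label{eq:diff}
\end{equation}
Starting from $f^*$ gives the same bound with $E_{-L/2}$ and $g_R^*$.
\par
Take a grid of squares of side $1/R$. Let $\Omega_\pm$ be the union of the squares on which the mean of $|E_{\pm L/2}|^2$ exceeds $1$. Each of these sets has area at most $1$. Let $\mathcal{E}_\pm$ be the part of $E_{\pm L/2}$ outside $\Omega_\pm$. We follow the argument of Donoho and Stark \cite{donoho89}. The unitary $\mathcal{G}$ that propagates the pump between the faces has a kernel of modulus $1/2\pi$, so $\mathbf{1}_{\Omega_+}\mathcal{G}\mathbf{1}_{\Omega_-}$ has norm at most $1/2\pi$. From
\begin{equation}
E_{L/2}=\mathcal{E}_++\mathbf{1}_{\Omega_+}\mathcal{G}\mathcal{E}_-+\mathbf{1}_{\Omega_+}\mathcal{G}\mathbf{1}_{\Omega_-}E_{-L/2}
\end{equation}
we get $\|\mathcal{E}_+\|+\|\mathcal{E}_-\|\geq1-1/2\pi$. One of the two norms thus exceeds $2/5$. We suppose that it is $\|\mathcal{E}_+\|$, the other case being the same with $g^*$ in place of $g$.
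\par
Fix a compactly supported function $t$ with $\|t\|=1$ and $\langle t,\check g\rangle\neq0$, and let
\begin{equation}
\Xi=\mathcal{E}_+\Big(\frac{\vr_1+\vr_2}{2}\Big)R\,t\big(R(\vr_1-\vr_2)\big).
\end{equation}
Then $\|\Xi\|\leq1$. There are also absolute constants $c_1>0$ and $R_0\geq1$ such that $|\langle\Xi,\psi\rangle|=\|\mathcal{E}_+\|^2|\langle t,\check g_R\rangle|\geq c_1$ for $R\geq R_0$.
\par
Split $\Xi$ into blocks indexed by pairs of grid squares. The midpoints belonging to one block lie in at most four squares, so each block has HS norm at most $2/R$. Since $t$ has compact support, each row and column has a bounded number of nonzero blocks. Hence the operator norm of $\Xi$ is at most $C/R$.
\par
The best rank-$3D$ approximation $\psi'$ of $\psi$ has trace norm at most $\sqrt{3D}\,\|g_R\|\leq C\sqrt D$. Together with Eq. \eqref{eq:diff}, this gives
\begin{equation}
c_1\leq|\langle\Xi,\psi-\psi'\rangle|+|\langle\Xi,\psi'\rangle|\leq4R\,d_D(\Phi)+\frac{C_1\sqrt D}{R}.
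\end{equation}
Choosing $R=\max(R_0,2C_1/c_1)\sqrt D$, we find $d_D(\Phi)\geq c_1/8R$. Since $\epsilon_D^{\mathrm{opt}}=d_D(\Phi)^2$, this proves Eq. \eqref{eq:uniform}.

\end{document}
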